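\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fQ}{\mathfrak{Q}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A $\tan\Theta$ Theorem without spectral assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

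\begin{document}

\begin{abstract}
Let $\bB$ be a self-adjoint $2\times2$ operator matrix in a von Neumann algebra with a faithful normal tracial state. We prove that the associated Riccati equation always has a closed solution affiliated with the algebra. Nothing is assumed about the spectra of the diagonal entries or the size of the off-diagonal ones. The solution obeys a sharp universal estimate, whose extremal case is that of free projections. It belongs to weak $L^1$, and in general no solution belongs to $L^1$. If $\bB$ has $n$ spectral points, there is a bounded solution of norm $O(n)$, whatever the multiplicities. We also construct Hermitian $n\times n$ matrices for which every solution has norm at least of order $n^{\log_3 2}$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded self-adjoint operator on a Hilbert space $\fH=\fH_0\oplus\fH_1$, written as
\begin{equation*}
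\bB=\begin{pmatrix}A_0&V\\ V^*&A_1\end{pmatrix}.
\end{equation*}
The graph of a closed densely defined operator $X$ from $\fH_0$ to $\fH_1$ reduces $\bB$ precisely when $A_0+VX$ maps $\Dom(X)$ into itself and
\begin{equation}\label{Ric}
A_1Xx-X(A_0+VX)x+V^*x=0,\qquad x\in\Dom(X).
\end{equation}
We then call $X$ a solution to the Riccati equation. In this case $|X|=\tan\Theta$, where $\Theta$ is the operator angle between $\fH_0$ and the graph (see \cite{KMM1}).

The $\tan2\Theta$ Theorem of Davis and Kahan \cite{DK} provides a solution with $\|X\|<1$ if $\sup\spec(A_0)<\inf\spec(A_1)$. Kostrykin, Makarov, and Motovilov \cite{KMM2} removed the gap: a contractive solution exists as soon as
\begin{equation}\label{sub}
\sup\spec(A_0)\le\inf\spec(A_1).
\end{equation}
For unbounded entries see \cite{MSS}. When \eqref{sub} fails, solutions are known to exist if the two spectra are at a positive distance and $V$ is small enough compared with this distance (see, e.g., \cite{BM}, \cite{See}).

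Some hypothesis is indispensable. If $\dim\fH_0=1$ and $\bB$ has no eigenvalues, then \eqref{Ric} has no solution (see \cite{KM} for a study of this situation). On the other hand, a solution exists whenever $\fH$ is separable and $\bB$ has a basis of eigenvectors. For matrices this is elementary, and in infinite dimension it follows from a theorem of Lyons on determinantal processes \cite[Theorem 7.11]{Ly}. Both arguments select a suitable set of eigenvectors, so neither applies to continuous spectrum.

Our purpose is to show that all assumptions on the spectra and on $V$ can be abandoned in the presence of a trace. Suppose that $\bB$ and the orthogonal projection $P$ onto $\fH_0$ belong to a von Neumann algebra with a faithful normal tracial state $\tau$. This is the setting of periodic, almost periodic, and random ergodic operators on lattices, and of convolution operators on discrete groups. Put $\alpha=\tau(P)$.

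We prove (Theorem \ref{main}) that for every $\gamma>1$ there is a solution $X$, affiliated with the algebra, such that
\begin{equation}\label{est}
\tau\log(I+rs\,X^*X)\le\alpha\log(1+\gamma r)+(1-\alpha)\log(1+\gamma s)
\quad\text{for all } r,s>0.
\end{equation}
In particular (Corollary \ref{weak}), $X$ can be chosen so that
\begin{equation}\label{weakest}
\tau\big(\EE_{|X|}((y,\infty))\big)\le\frac{3\sqrt{\alpha(1-\alpha)}}{y},\qquad y>0.
\end{equation}
Estimate \eqref{est} is sharp for every $\alpha$ and every value of $rs$ (Theorem \ref{free}). In the extremal example $P$ is free from $\bB$, and every affiliated solution has $\tau(|X|)=\infty$.

We then turn to bounded solutions. If $\spec(\bB)$ consists of $n$ points, there is a solution with $\|X\|\le\gamma n$ (Theorem \ref{bounded}). Hence every $\bB$ is within distance $\delta$ of an operator matrix that has a solution of norm $O(1+\|\bB\|/\delta)$. Without a trace we obtain the same conclusions with a much larger bound, still independent of the dimension.

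For real symmetric $n\times n$ matrices, the assertion that there is always a solution with $1+\|X\|^2\le n$ is equivalent to a conjecture of Goreinov, Tyrtyshnikov, and Zamarashkin \cite{GTZ}. For Hermitian matrices this assertion fails by a power of $n$ (Theorem \ref{power}). The optimal exponent of $n$ in the bound for $\|X\|$ therefore lies between $\log_32=0.63\ldots$ and $1$. We do not determine it, and we do not settle the real conjecture.

The proof of \eqref{est} is variational. We nearly maximize the Fuglede--Kadison determinant of $\cos\Theta$ over reducing subspaces. For matrices this is the classical principle of maximal volume \cite{Kn}, \cite{GTZ}, used for Riccati equations in \cite{MP}, and the estimate then comes from the Cauchy--Binet formula. The new ingredient is a maximum principle (Lemma \ref{maxpr}) that replaces this formula. Its proof combines an averaging lemma of Popa \cite{Po} with a random perturbation in the spirit of stochastic localization \cite{El}.

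We use the following notation. The spectral measure of $T=T^*$ is $\EE_T$, and $Q^\perp=I-Q$ for a projection $Q$. A symmetry is a self-adjoint unitary operator. We write $\|T\|_p=\tau(|T|^p)^{1/p}$ and $\ell(T)=\tau\log|T|$. The operator $X^*X$ is extended by zero to $\fH_1$. The properties of $\ell$ that we need are collected in the Appendix.

\section{Upper Bound}

\begin{hypothesis}\label{hyp}
Let $\cM$ be a von Neumann algebra on $\fH=\fH_0\oplus\fH_1$ with a faithful normal tracial state $\tau$. Assume that $\cM$ contains the self-adjoint operator $\bB$ and the orthogonal projection $P$ onto $\fH_0$, and that $\alpha=\tau(P)\in(0,1)$. Set $J=2P-I$.
\end{hypothesis}

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp} and let $\gamma>1$. Then the Riccati equation \eqref{Ric} has a solution $X$ that is affiliated with $\cM$ and satisfies \eqref{est}. The projection onto the graph of $X$ can be chosen in any prescribed maximal abelian $*$-subalgebra $\cA$ of $\cM$ containing $\bB$.
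\end{theorem}

Fix such an algebra $\cA$, and let $\cE:\cM\to\cA$ be the trace preserving conditional expectation. The set $\cS$ of symmetries in $\cA$ is a complete metric space with the distance
\begin{equation*}
d(S,S')=\tfrac12\|S-S'\|_1=\tfrac12\tau(I-SS')\le1 .
\end{equation*}
The maximality of $\cA$ is used only through the following fact from \cite{Po}.

\begin{lemma}\label{popa}
Given $T\in\cM$ and $t>0$, there are finitely many projections $q_i\in\cA$ with sum $I$ such that $\|\sum_iq_iTq_i-\cE(T)\|_2\le t$.
\end{lemma}

\begin{proof}
Under refinement of the partition, the maps $T\mapsto\sum q_iTq_i$ form a decreasing net of orthogonal projections in $L^2(\cM,\tau)$. Hence $\sum q_iTq_i$ converges in $L^2$ to an element of $\cM$ of norm at most $\|T\|$. The limit commutes with $\cA$ and therefore lies in $\cA$. It has the same conditional expectation as $T$, so it equals $\cE(T)$.
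\end{proof}

For matrices and a diagonal $D$, the determinant of $J+D$ is affine in each entry of $D$. The next lemma retains the consequence of this fact that we need.

\begin{lemma}\label{maxpr}
Let $0<\rho<1$ and let $a=a^*\in\cA$ with $\|a\|\le1$. On the set $\cA_\rho=\{D=D^*\in\cA:\|D\|\le\rho\}$ define
\begin{equation*}
\Phi(D)=\ell(J+D)-\tau\log(I+aD).
\end{equation*}
Then
\begin{equation*}
\sup_{D\in\cA_\rho}\Phi(D)=\sup_{S\in\cS}\Phi(\rho S).
\end{equation*}
\end{lemma}

\begin{proof}
All implied constants in this proof depend only on $\rho$. Put $K=(1-\rho)^{-1}$. For $D\in\cA_\rho$ the self-adjoint operators
\begin{equation*}
R=(J+D)^{-1},\qquad g=\cE(R),\qquad h=a(I+aD)^{-1}
\end{equation*}
have norm at most $K$. If $Z=Z^*\in\cA$ and $\|Z\|\le1/(2K)$, then \eqref{mult} and \eqref{series} give
\begin{equation}\label{taylor}
\Phi(D+Z)=\Phi(D)+\tau\big((g-h)Z\big)-\tfrac12\tau\big(RZRZ-h^2Z^2\big)+O(\|Z\|^3).
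\end{equation}
In particular, $\Phi$ is Lipschitz on the convex set $\cA_\rho$ with respect to $\|\cdot\|_1$, with constant $2K$.

Step 1. We construct a random increment that preserves $\Phi$ on average, up to third order. Let $0<t<\min\{\rho/2,1/(4K)\}$ and $e=\EE_D([-\rho+2t,\rho-2t])$. Choose $q_i$ by Lemma \ref{popa} for $T=R$. With independent uniformly distributed signs $\varepsilon_i$ set
\begin{equation*}
Z=t\sum_i\varepsilon_i\,eq_i+t^2eb,\qquad b=\tfrac12(g+h).
\end{equation*}
Since $Z=eZ$ and $\|Z\|\le2t$, we have $D+Z\in\cA_\rho$. Denoting the average over the signs by $\langle\cdot\rangle$, we obtain
\begin{align*}
\big\langle\tau((g-h)Z)\big\rangle&=\tfrac12t^2\,\tau\big(e(g^2-h^2)\big),\\
\big\langle\tau(RZRZ)\big\rangle&=t^2\,\tau\Big(eRe\sum_iq_iRq_i\Big)+O(t^3)=t^2\tau(eg^2)+O(t^3),\\
\big\langle\tau(h^2Z^2)\big\rangle&=t^2\tau(eh^2)+O(t^3).
\end{align*}
The terms of order $t^2$ in \eqref{taylor} cancel, so that
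\begin{equation}\label{mart}
\langle\Phi(D+Z)\rangle=\Phi(D)+O(t^3).
\end{equation}

Step 2. The same increment increases a sufficiently convex function. Let $\beta=4K$ and $\Psi(D)=\tau(\cosh\beta D)$. Since $\|b\|\le K$ and $\beta^2/2-\beta K\ge1$,
\begin{equation}\label{conv}
\begin{split}
\langle\Psi(D+Z)\rangle-\Psi(D)&=t^2\tau\Big(e\big(\tfrac12\beta^2\cosh\beta D+\beta b\sinh\beta D\big)\Big)+O(t^3)\\
&\ge t^2\tau(e)+O(t^3).
\end{split}
\end{equation}

Step 3. Let $0<\delta\le1$. Choose $D\in\cA_\rho$ at which $\Phi+\delta\Psi$ is within $t^3$ of its supremum. Then \eqref{mart} and \eqref{conv} force $\tau(e)=O(t/\delta)$. For $S=\sign D$, with the convention $\sign0=1$, we have $\|D-\rho S\|_1\le2t+\tau(e)$. Therefore
\begin{equation*}
\Phi(\rho S)\ge\sup_{\cA_\rho}\Phi-\delta\cosh\beta-O(t/\delta).
\end{equation*}
It remains to let $t\to0$ and then $\delta\to0$.
\end{proof}

To pass to $\rho=1$, where $J+\rho S$ need not be invertible, we use Ekeland's principle \cite{Ek}. It states that if $F$ is an upper semicontinuous function on a complete metric space, bounded above and not identically $-\infty$, then for each $\varepsilon>0$ there is a point $S$ with $F(S)>-\infty$ and $F(S')\le F(S)+\varepsilon\,d(S,S')$ for all $S'$.

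\begin{proof}[Proof of Theorem \ref{main}]
Step 1. Let $\eta=(\gamma-1)/(\gamma+1)$. For $S\in\cS$ and $-1\le\rho\le1$ put
\begin{equation*}
H(S,\rho)=\ell(J+\rho S)-\log(1-\eta\rho),\qquad F(S)=\max_{-1\le\rho\le1}H(S,\rho).
\end{equation*}
The function $H$ is upper semicontinuous and bounded above. Hence the maximum is attained, and $F$ has the same two properties. Moreover, $F(S)\ge H(S,0)=0$. By Ekeland's principle we can fix $S\in\cS$ such that
\begin{equation}\label{ek}
F(S')\le F(S)+\tfrac12\eta\,d(S,S'),\qquad S'\in\cS .
\end{equation}

Let $\mu\in\{\eta/2,\eta\}$ and $1/2\le\rho<1$. For every $S'\in\cS$,
\begin{align*}
\tau\log(I-\mu\rho SS')&=\log(1-\mu\rho)+d(S,S')\log\frac{1+\mu\rho}{1-\mu\rho}\\
&\ge\log(1-\mu\rho)+\tfrac12\eta\,d(S,S'),
\end{align*}
whereas by \eqref{ek}
\begin{equation*}
\ell(J+\rho S')\le F(S)+\log(1-\eta\rho)+\tfrac12\eta\,d(S,S').
\end{equation*}
Lemma \ref{maxpr} with $a=-\mu S$ now yields
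\begin{equation}\label{key}
\ell(J+D)-\tau\log(I-\mu SD)\le F(S)+\log\frac{1-\eta\rho}{1-\mu\rho},\qquad D\in\cA_\rho .
\end{equation}

Step 2. Let $F(S)=H(S,\rho_0)$. We claim that $\rho_0=1$.

If $\rho_0=-1$, then $F(-S)\ge H(-S,1)=F(S)+\log\gamma$. This contradicts \eqref{ek}, because $\log\gamma\ge2\eta$.

If $|\rho_0|<1$, apply \eqref{key} with $\mu=\eta/2$, $D=\rho_0S$, and some $\rho\in(\max\{|\rho_0|,1/2\},1)$. The result is
\begin{equation*}
\log\frac{1-\eta\rho_0}{1-\eta\rho_0/2}\le\log\frac{1-\eta\rho}{1-\eta\rho/2}.
\end{equation*}
This is impossible, since the right-hand side is strictly decreasing in $\rho$ on $[-1,1]$. The claim follows, and so
\begin{equation}\label{finite}
\ell(J+S)=F(S)+\log(1-\eta)>-\infty .
\end{equation}

Step 3. By \eqref{finite} the operator $J+S$ is injective. According to Lemma \ref{two}\,(i), the range of $Q=(I+S)/2$ is the graph of a closed densely defined operator $X$ affiliated with $\cM$, and $\tau(Q)=\alpha$. Since $Q\in\cA$ commutes with $\bB$, the operator $X$ solves \eqref{Ric}.

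Given $r,s>0$, set
\begin{equation}\label{Drs}
D=\frac{1-r}{1+r}\,Q-\frac{1-s}{1+s}\,Q^\perp .
\end{equation}
Then $\|D\|<1$. Combining \eqref{finite} with \eqref{key} for $\mu=\eta$, we get
\begin{align*}
\ell(J+D)-\ell(J+S)&\le\tau\log\frac{I-\eta SD}{1-\eta}\\
&=\alpha\log\frac{1+\gamma r}{1+r}+(1-\alpha)\log\frac{1+\gamma s}{1+s}.
\end{align*}
In view of \eqref{detD}, this is \eqref{est}.
\end{proof}

\begin{corollary}\label{weak}
The solution provided by Theorem \ref{main} satisfies
\begin{equation}\label{Lp}
\tau(|X|^p)\le\frac{\gamma^p}{2\cos(\pi p/2)},\qquad0<p<1.
\end{equation}
If $\gamma\le6/5$, it also satisfies \eqref{weakest}.
\end{corollary}

\begin{proof}
For $r=s$ estimate \eqref{est} reads $\tau\log(I+r^2X^*X)\le\log(1+\gamma r)$. Integrating against $r^{-p-1}dr$ and using
\begin{equation*}
\int_0^\infty\frac{\log(1+r^2x^2)}{r^{p+1}}\,dr=\frac{\pi x^p}{p\sin(\pi p/2)},\qquad
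\int_0^\infty\frac{\log(1+\gamma r)}{r^{p+1}}\,dr=\frac{\pi\gamma^p}{p\sin\pi p},
\end{equation*}
we obtain \eqref{Lp}.

Next take $rs=4/y^2$ and $\alpha r=(1-\alpha)s$. The left-hand side of \eqref{est} is at least $\tau(\EE_{|X|}((y,\infty)))\log5$, and the right-hand side is at most $4\gamma\sqrt{\alpha(1-\alpha)}/y$. Finally, $4\gamma<3\log5$ for $\gamma\le6/5$.
\end{proof}

\begin{remark}
The proof uses only the algebra $\cA$. A single graph subspace obeying \eqref{est} therefore reduces any given commuting family of normal operators in $\cM$.
\end{remark}

\begin{remark}
If the graph of a contraction is the range of $Q=(I+S)/2\in\cA$, then \eqref{flip} shows that $\ell(J+S')\le\ell(J+S)$ for all $S'\in\cS$. Thus, under condition \eqref{sub}, the subspace constructed in \cite{KMM2} maximizes our determinant in every algebra $\cA$ that contains its projection.
\end{remark}

\section{Lower Bound}

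We now show that the free position is the worst possible one.

\begin{theorem}\label{free}
For every $\alpha\in(0,1)$ there are $\cM$, $P$, and $\bB$ as in Hypothesis \ref{hyp} with the following property. If $X$ is any solution to \eqref{Ric} affiliated with $\cM$, then for each $t>0$ there are $r,s>0$ with $rs=t$ and
\begin{equation}\label{equal}
\tau\log(I+tX^*X)=\alpha\log(1+r)+(1-\alpha)\log(1+s).
\end{equation}
Moreover, $\tau(|X|)=\infty$.
\end{theorem}

\begin{proof}
Let $\cM$ be the tracial free product of $\cA=L^\infty[0,1]$ and $\C P\oplus\C P^\perp$, where $\tau(P)=\alpha$. Let $\bB\in\cA$ be the coordinate function.

As an $\cA$-bimodule, $L^2(\cM)\ominus L^2(\cA)$ is a multiple of $L^2([0,1]^2)$. There, commutation with $\bB$ acts as multiplication by $x-y$, which is injective. Hence every element of $\cM$ commuting with $\bB$ lies in $\cA$. In particular, the projection $Q$ onto the graph of $X$ is free from $P$. By Lemma \ref{two}\,(i), $\tau(Q)=\alpha$, and $T=PQP$ coincides with $(I+X^*X)^{-1}$ on $\fH_0$.

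For small $u$ put $z=\tau(uT(I-uT)^{-1})$. The $S$-transform of a projection of trace $\alpha$ is $(1+z)/(\alpha+z)$, and $S$-transforms of free variables multiply \cite[Section 3.6]{VDN}. This means that
\begin{equation*}
u=\frac{z(1+z)}{(\alpha+z)^2}.
\end{equation*}
Let $m=m(t)=\tau\big(tX^*X(I+tX^*X)^{-1}\big)$. With $u=1-1/t$ we find
\begin{equation*}
m=\tau\big((P-T)(I-uT)^{-1}\big)=\alpha+z-\frac zu=\frac{(1-\alpha)(\alpha+z)}{1+z}.
\end{equation*}
Eliminating $z$ gives
\begin{equation}\label{quad}
m^2=t(\alpha-m)(1-\alpha-m)
\end{equation}
for $t$ near $1$, and hence for all $t>0$ by analyticity.

The support of $|X|$ has trace at most $\min\{\alpha,1-\alpha\}$. Together with \eqref{quad}, this shows that $0<m<\min\{\alpha,1-\alpha\}$. Set
\begin{equation*}
r=\frac m{\alpha-m},\qquad s=\frac m{1-\alpha-m}.
\end{equation*}
Then $rs=t$ and $\alpha r/(1+r)=(1-\alpha)s/(1+s)=m$. Consequently the right-hand side of \eqref{equal} has derivative $m\cdot(\log rs)'=m/t$, and it vanishes as $t\to0$. It therefore equals $\int_0^tm(v)\,dv/v$, which by Tonelli's theorem is the left-hand side.

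By \eqref{quad}, $m(t)/\sqrt t\to\sqrt{\alpha(1-\alpha)}$ as $t\to0$. If $\tau(|X|)$ were finite, this limit would be zero by dominated convergence.
\end{proof}

\begin{remark}
For $\alpha=1/2$ we have $r=s$ in \eqref{equal}. The constant in \eqref{Lp} is thus optimal as well, in the limit $\gamma\to1$.
\end{remark}

\section{Riccati Equation: Bounded Solutions}

By Theorem \ref{free} the algebra $\cM$ may contain no solution. This cannot happen if the spectrum of $\bB$ is finite.

\begin{theorem}\label{bounded}
Suppose that $\spec(\bB)$ consists of $n$ points.

\emph{(i)} Under Hypothesis \ref{hyp}, for every $\gamma>1$ equation \eqref{Ric} has a solution $X\in\cM$ with $\|X\|\le\gamma n$.

\emph{(ii)} Without Hypothesis \ref{hyp}, it has a solution with $\|X\|\le(1+\sqrt n)^n$.
\end{theorem}

\begin{proof}
Let $E_1,\dots,E_n$ be the eigenprojections of $\bB$.

(i) Consider all symmetries in $\cM$ that commute with $\bB$, with the complete metric $\frac12\|S-S'\|_1$. By \eqref{finite} the function $\ell(J+S)$ is not identically $-\infty$ on this space. Ekeland's principle yields $S=2Q-I$ with $\ell(J+S)>-\infty$ and
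\begin{equation}\label{ek2}
\ell(J+S')\le\ell(J+S)+\tfrac14\|S-S'\|_1\log\gamma
\end{equation}
for all $S'$ in the space. Let $X$ and $Y$ be the operators from Lemma \ref{two}. Then $X$ solves \eqref{Ric} and $\|X\|=\|Y\|$. It suffices to show that each block $Y_{ij}=E_iYE_j$ has norm at most $\gamma$.

Suppose that $e=\EE_{|Y_{ij}|}((\gamma,\infty))\ne0$. Let $Y_{ij}=w|Y_{ij}|$ be the polar decomposition and put $e'=wew^*$. Then $e\le E_jQ$ and $e'\le E_iQ^\perp$. Hence the projection $q=e+e'$ commutes with both $S$ and $\bB$, and $S'=S(I-2q)$ is admissible in \eqref{ek2}. The operator
\begin{equation*}
q(Y+Y^*)q=w|Y_{ij}|e+e|Y_{ij}|w^*
\end{equation*}
has modulus at least $\gamma q$. By \eqref{flip},
\begin{equation*}
\ell(J+S')\ge\ell(J+S)+\tau(q)\log\gamma .
\end{equation*}
Since $\|S-S'\|_1=2\tau(q)$, this contradicts \eqref{ek2}.

(ii) Start with $\fL_0=\fH_0$. For $i=1,\dots,n$ let $T_i$ be the compression of $E_i$ to $\fL_{i-1}$, and put
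\begin{equation*}
\fK_i=\Ran\EE_{T_i}([1/n,1]),\qquad\fL_i=\fL_{i-1}\ominus\fK_i .
\end{equation*}
A unit vector $x\in\fL_n$ would satisfy $(x,E_ix)<1/n$ for every $i$, which is impossible. Thus $\fH_0=\bigoplus_i\fK_i$.

The subspace $\fQ=\bigoplus_iE_i\fK_i$ is closed and reduces $\bB$. If $z_i=E_ix_i$ with $x_i\in\fK_i$, then the projection of $z_i$ onto $\fL_{i-1}$ is $T_ix_i\in\fK_i$, and $\|T_ix_i\|^2\ge\|z_i\|^2/n$. So the map $P:\fQ\to\fH_0$ is block triangular with invertible diagonal blocks, and for $z=\sum z_i$
\begin{equation*}
\|z_i\|\le\sqrt n\Big(\|Pz\|+\sum_{k>i}\|z_k\|\Big).
\end{equation*}
Downward induction on $i$ gives $\|z\|\le(1+\sqrt n)^n\|Pz\|$. Hence $\fQ$ is the graph of an operator with the required bound.
\end{proof}

\begin{corollary}\label{approx}
Let $\delta>0$, and let $n\ge\|\bB\|/\delta$ be a positive integer. There is a self-adjoint operator $\bB'$ with $\|\bB-\bB'\|\le\delta$ whose Riccati equation has a solution of norm at most $(1+\sqrt n)^n$. Under Hypothesis \ref{hyp} one can take $\bB'\in\cM$ and replace this bound by $\gamma n$, for any $\gamma>1$.
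\end{corollary}

\begin{proof}
Divide $[-\|\bB\|,\|\bB\|]$ into $n$ equal intervals. Apply Theorem \ref{bounded} to $\bB'=\varphi(\bB)$, where $\varphi$ maps each interval to its midpoint.
\end{proof}

We do not know whether a polynomial bound holds in the absence of a trace.

\section{More on the Matrix Case}

Nesterenko \cite{Ne} observed that the complex analogue of the conjecture in \cite{GTZ} fails by a constant factor for a two-dimensional subspace of $\C^4$. We iterate a configuration of this kind. The building block, formed from cube roots of unity, and the rule for composing it are those of the span program for the majority function due to Reichardt and \v{S}palek \cite{RS}.

\begin{theorem}\label{power}
Let $n=2\cdot3^j$. There are a Hermitian matrix $\bB$ on $\C^n$ and a subspace $\fH_0$ of dimension $n/2$ such that every solution to \eqref{Ric} satisfies
\begin{equation*}
\sqrt{1+\|X\|^2}\ge2^j=(n/2)^{\log_32}.
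\end{equation*}
\end{theorem}

Let $\omega=e^{2\pi i/3}$ and consider the orthonormal basis
\begin{equation*}
u_0=3^{-1/2}(1,1,1),\qquad u_\pm=3^{-1/2}(1,\omega^{\pm1},\omega^{\mp1})
\end{equation*}
of $\C^3$. Starting from $f_0=1\in\C$ and $\fL_0^\pm=\{0\}$, define in $\C^{3^j}=\C^3\otimes\C^{3^{j-1}}$
\begin{equation*}
f_j=u_0\otimes f_{j-1},\qquad
\fL_j^\pm=(\C^3\otimes\fL_{j-1}^\pm)\oplus\C(u_\pm\otimes f_{j-1}).
\end{equation*}
Then $\C^{3^j}=\C f_j\oplus\fL_j^+\oplus\fL_j^-$ is an orthogonal decomposition, and $\dim\fL_j^\pm=(3^j-1)/2$. By a coordinate subspace we mean the span of a set of standard basis vectors.

\begin{lemma}\label{tree}
Let $\fK\subset\C^{3^j}$ be a coordinate subspace with $\fK\cap\fL_j^+=\{0\}$. If $x\in\fK\cap(f_j+\fL_j^+)$, then $\|x\|^2\ge2^j$. The same holds with $\fL_j^-$ in place of $\fL_j^+$.
\end{lemma}

\begin{proof}
The case $j=0$ is clear. For $j\ge1$ write $x=(x_1,x_2,x_3)$. Then $x_i\in c_if_{j-1}+\fL_{j-1}^+$, where $c=u_0+\zeta u_+$ for some $\zeta\in\C$.

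If no $c_i$ vanished, the vector with components $(u_+)_i\,x_i/c_i$ would be a nonzero element of $\fK\cap\fL_j^+$. So some $c_i$ is zero, whence $|\zeta|=1$ and $\|c\|^2=2$. Each of the three components of $\fK$ meets $\fL_{j-1}^+$ trivially. By induction $\|x_i\|^2\ge2^{j-1}|c_i|^2$, and we sum over $i$. The proof for $\fL_j^-$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
We omit the index $j$ and put $m=\dim\fL^\pm$. In $\fH=\C^{2m+1}\oplus\C^{2m+1}$ let
\begin{equation*}
\fH_0=(\fL^+\oplus\fL^+)\oplus\C(f,f),\qquad\fH_1=(\fL^-\oplus\fL^-)\oplus\C(f,-f).
\end{equation*}
Let $\bB$ be diagonal in the standard basis, with distinct real eigenvalues. The graph $\fQ$ of a solution $X$ is then a coordinate subspace $\fK_1\oplus\fK_2$ of dimension $2m+1$, and $\fQ\cap\fH_1=\fQ^\perp\cap\fH_0=\{0\}$.

Both $\fK_1$ and $\fK_2$ meet $\fL^-$ trivially, so their dimensions are at most $m+1$. By symmetry we may assume that $\dim\fK_1=m+1$ and $\dim\fK_2=m$. Then $\fK_1$ is complementary to $\fL^-$, and $\fK_2^\perp$ is complementary to $\fL^+$. Hence there are vectors
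\begin{equation*}
x\in\fK_1\cap(f+\fL^-),\qquad y\in\fK_2^\perp\cap(f+\fL^+),
\end{equation*}
and $\|x\|\,\|y\|\ge2^j$ by Lemma \ref{tree}.

The subspace $\fK_2+\fL^-$ has dimension $2m$ and is orthogonal to $y$, so it equals $y^\perp$. Since $(f,y)=1$, it contains $f-y/\|y\|^2$. Choose $x'\in\fK_2$ with $x'\in f-y/\|y\|^2+\fL^-$. The vector $z=(x,-x')$ lies in $\fQ$ and differs from $(0,y/\|y\|^2)$ by an element of $\fH_1$. Therefore
\begin{equation*}
\sqrt{1+\|X\|^2}\ge\frac{\|z\|}{\|Pz\|}\ge\|x\|\,\|y\|\ge2^j.\qedhere
\end{equation*}
\end{proof}

\appendix
\section{Determinants and Two Subspaces}

We recall some facts from \cite{FK} and \cite[Section 2]{HS}. The closed densely defined operators affiliated with $\cM$ form a $*$-algebra, sums and products being understood as closures. Those with $\tau\log(I+|T|)<\infty$ form a subalgebra $\cM^\Delta$. On it $\ell(T)\in[-\infty,\infty)$ is defined, and
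\begin{equation}\label{mult}
\ell(TT')=\ell(T)+\ell(T').
\end{equation}
If $T\in\cM^\Delta$ is block triangular with respect to a projection $q\in\cM$, then $\ell(T)=\ell(qTq+q^\perp Tq^\perp)$. For $T\in\cM$ with $\|T\|<1$,
\begin{equation}\label{series}
\ell(I+T)=\operatorname{Re}\sum_{k\ge1}\frac{(-1)^{k-1}}k\,\tau(T^k).
\end{equation}
Finally, $\ell(T)=\inf_{\kappa>0}\frac12\tau\log(T^*T+\kappa I)$. Hence $\ell$ is upper semicontinuous with respect to $\|\cdot\|_1$ on norm bounded subsets of $\cM$.

\begin{lemma}\label{two}
Assume Hypothesis \ref{hyp}. Let $Q\in\cM$ be a projection and $S=2Q-I$.

\emph{(i)} The subspace $\Ran Q$ is the graph of a closed densely defined operator $X$ from $\fH_0$ to $\fH_1$ if and only if $J+S$ is injective. In this case $X$ is affiliated with $\cM$, $\tau(Q)=\alpha$, and $PQP=(I+X^*X)^{-1}$ on $\fH_0$. Moreover,
\begin{equation*}
2(J+S)^{-1}=S+Y+Y^*,
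\end{equation*}
where $Y=Q^\perp YQ$, and $Y^*Y$ is conjugate to $X^*X$ by a unitary in $\cM$.

\emph{(ii)} Suppose that $\ell(J+S)>-\infty$. For $D$ given by \eqref{Drs},
\begin{equation}\label{detD}
\begin{split}
\ell(J+D)-\ell(J+S)={}&\tau\log(I+rsX^*X)\\
&-\alpha\log(1+r)-(1-\alpha)\log(1+s).
\end{split}
\end{equation}
If $q\in\cM$ is a projection commuting with $S$, and $S'=S(I-2q)$, then
\begin{equation}\label{flip}
\ell(J+S')-\ell(J+S)=\ell\big(q(Y+Y^*)q+q^\perp\big).
\end{equation}
\end{lemma}

\begin{proof}
(i) The kernel of $C=\frac12(J+S)=P-Q^\perp$ is
\begin{equation*}
(\Ran P\cap\Ker Q)\oplus(\Ker P\cap\Ran Q).
\end{equation*}
Its triviality is the criterion for a graph subspace \cite[Theorem A.1]{KMM2}. The operator $X$ is affiliated with $\cM$ because $P,Q\in\cM$. The expression for $PQP$ is the usual formula for the projection onto a graph.

Since $CJ=SC$ and $CS=JC$, the symmetry $\sign C\in\cM$ interchanges $P$ and $Q$. Hence $\tau(Q)=\alpha$. Put $G=C^{-1}$. From $CS+SC=2C^2$ we get $SG+GS=2I$. Thus $G-S$ anticommutes with $S$ and has the form $Y+Y^*$, and $(G-S)^2=C^{-2}-I$. It follows that $Y^*Y=Q(C^{-2}-I)$. Conjugation by $\sign C$ turns this into $P(C^{-2}-I)$, which equals $X^*X$ because $PC^2=PQP$.

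(ii) The assumption means that $G\in\cM^\Delta$. With respect to $\fH=\Ran Q\oplus\Ran Q^\perp$,
\begin{equation*}
(J+S)^{-1}(J+D)=I+\tfrac12G(D-S)=
\begin{pmatrix}I&sY^*\\-rY&I\end{pmatrix}
\begin{pmatrix}\frac1{1+r}&0\\0&\frac1{1+s}\end{pmatrix},
\end{equation*}
and
\begin{equation*}
\begin{pmatrix}I&sY^*\\-rY&I\end{pmatrix}=
\begin{pmatrix}I&sY^*\\0&I\end{pmatrix}
\begin{pmatrix}I+rsY^*Y&0\\-rY&I\end{pmatrix}.
\end{equation*}
This gives \eqref{detD}. Likewise, $(J+S)^{-1}(J+S')=I-GSq$ is block triangular with respect to $q$. Its diagonal blocks are $-q(Y+Y^*)qS$ and $q^\perp$, which gives \eqref{flip}.
\end{proof}

\end{document}
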